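\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{typearea}

\newcommand{\euler}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chiS}{\mathbf{1}_S}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Schr\"odinger controllability]{A short proof of controllability of the Schr\"odinger equation from periodic open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Controllability, Schr\"odinger equation, observability, wave packets, Jensen's inequality}
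\subjclass[2020]{93B05, 93B07, 35Q41}

\begin{abstract}
We give a short, self-contained proof of T\"aufer's theorem that every nonempty, periodic, open subset of $\RR^d$ controls the Schr\"odinger equation in every positive time.
The ingredients are Plancherel's theorem, Jensen's inequality for holomorphic functions, and the pigeonhole principle.
No Floquet-Bloch theory, Ingham-type estimate or result on the torus is used, and the control cost is explicit.
Together with the Logvinenko-Sereda theorem, the argument also covers non-periodic arrangements of balls.
\end{abstract}

\maketitle

\section{Controllability from periodic sets in $\RR^d$}

This note is about the controlled Schr\"odinger equation
\begin{equation}
  \label{eq:controlled}
  \begin{cases}
  i \partial_t u + \Delta u = \chiS f & \quad \text{in $\RR^d \times [0,T]$},\\
  u(0) = u_0 \in L^2(\RR^d),
  \end{cases}
\end{equation}
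in which a control $f \in L^2(S \times (0,T))$ acts on a measurable set $S \subset \RR^d$.
Solutions are understood in the mild sense,
\begin{equation}
  \label{eq:Duhamel}
  u(t) = \euler^{it\Delta} u_0 - i \int_0^t \euler^{i(t-s)\Delta} \chiS f(s) \, \drm s .
\end{equation}

\begin{definition}
We say that~\eqref{eq:controlled} is \emph{controllable in time $T > 0$} if every $u_0 \in L^2(\RR^d)$ can be steered to every target $u(T) = u_T \in L^2(\RR^d)$ by some control $f$.
The set $S$ is \emph{periodic} if $S + \Gamma = S$ for some lattice $\Gamma \subset \RR^d$ of rank $d$.
\end{definition}

Our aim is an elementary proof of the following result.

\begin{theorem}[T\"aufer~\cite{Taeufer-23}]
  \label{thm:periodic}
  If $S \subset \RR^d$ is open, nonempty and periodic, then~\eqref{eq:controlled} is controllable in every time $T > 0$.
\end{theorem}

\begin{remark}
  \label{rem:cost}
  The proof provides a control with
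  \[
  \norm{f}_{L^2(S \times (0,T))}^2 \leq C \, \norm{u_T - \euler^{iT\Delta} u_0}_{L^2(\RR^d)}^2
  \]
  and an explicit constant $C$.
  For $T \leq 1$ one has $C \leq \euler^{K/T}$, where $K$ depends only on $S$.
  For comparison, the bound recently obtained on the $d$-dimensional torus in~\cite{LeBalchY-26} is a $d$-fold iterated exponential.
\end{remark}

The point of Theorem~\ref{thm:periodic} is that whole lines may stay away from $S$.
The geometric control condition, which governs the wave equation~\cite{BurqJ-16}, is therefore allowed to fail.
Let us recall how this has been dealt with so far.

The proof in~\cite{Taeufer-23} passes to a family of problems on the torus by the Floquet transform.
It then follows the approach of Jaffard~\cite{Jaffard-90} and Komornik and Loreti~\cite{KomornikL-05}, which needs a multidimensional Ingham inequality, Kahane's theorem on unions of frequency sets~\cite{Kahane-62}, and a splitting of the lattice points on a paraboloid into subsets with large gaps.%
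\footnote{The splitting is delicate. For every $n$, the points $(n,n+1)$ and $(n+1,n)$ lift to points at distance $\sqrt 2$ on the paraboloid. Being far from the coordinate hyperplanes thus does not force a large gap, contrary to the first step of the splitting in the arXiv version of~\cite{Taeufer-23}.}
All three have to be uniform in the Floquet parameter.
Wunsch's earlier resolvent estimate~\cite{Wunsch-17} and the theorem of Le~Balc'h and Martin on measurable periodic sets in the plane~\cite{LeBalchM-23} also go through the torus.
There, lacunary series can be replaced by semiclassical measures~\cite{AnantharamanM-14}, or by a cluster decomposition of lattice points and an induction on the dimension~\cite{Bourgain-14, BurqZ-25, LeBalchY-26}.
Green and Kleinhenz~\cite{GreenK-26} work directly in $\RR^d$ and obtain observability in some time by an inductive argument based on propagation of singularities.

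We use none of these tools and rely on one observation instead.
Test a free solution against a wave packet of frequency $\xi$ and fixed shape which travels along the ray $x + 2t\xi$.
Up to a phase, the result extends to a bounded holomorphic function of time in a half-plane.
Its value at an imaginary time is then controlled by its values on any set of real times of positive measure, with constants that depend on the measure of this set but not on $\xi$.
By the pigeonhole principle, \emph{every} ray which starts well inside $S$ spends a fixed proportion of the time in $S$.
The other rays can be ignored: at imaginary time the packet has been spread by the heat kernel, so the packets starting in $S$ already see all of $\RR^d$.

Taken separately, the ingredients are classical.
The wave packet transform is the short-time Fourier transform~\cite{Groechenig-01}, Lemma~\ref{lem:Jensen} is a form of the two-constants theorem of F.~and R.~Nevanlinna and Ostrowski, and Lemma~\ref{lem:return} is Dirichlet's argument, familiar from lower bounds on the size of Bohr sets.
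In control theory, complex time has been used to pass from the Schr\"odinger to the heat equation in~\cite{Phung-01, SuSY-23, LeBalchY-26}, where it takes care of low frequencies, and Galilean transformations appear in~\cite{BurqZ-25, LeBalchY-26}.
What seems to be new is to pass to complex time in each Galilean frame separately and to sum over the frames afterwards.
Since every frequency is low in its own frame, no separate high-frequency analysis is needed.

Periodicity enters only in the last step, and it can be removed at the price of quoting the Logvinenko-Sereda theorem.

\begin{theorem}
  \label{thm:balls}
  Let $S \subset \RR^d$ be measurable.
  Assume that there are $L, r > 0$ such that for every $x \in \RR^d$ the set $S \cap (x + [0,L]^d)$ contains a ball of radius $2r$.
  Then~\eqref{eq:controlled} is controllable in every time $T > 0$.
\end{theorem}

This gives a positive answer to~\cite[Question~1]{GreenK-26}, see Remark~\ref{rem:question}.
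We prove it in Section~\ref{sec:balls}, which is not needed for Theorem~\ref{thm:periodic}.
Recall that controllability forces $S$ to be \emph{thick}, that is, to fill a fixed proportion of every cube of some fixed size~\cite{MartinPS-21, HuangWW-22}.
Our method uses balls inside $S$ and does not decide whether thickness alone suffices for $d \geq 2$.

\section{Proofs}
\label{sec:proofs}

Fix $T > 0$.
We write $\norm{\cdot}$ for the norm of $L^2(\RR^d)$, $\abs{A}$ for the Lebesgue measure of a set $A$, $B_\rho$ for the open ball of radius $\rho$ around $0$, and $\hat v(\eta) = (2\pi)^{-d/2} \int v(y) \euler^{-i \eta \cdot y} \, \drm y$.
Integrals without a domain are over $\RR^d$.

As usual~\cite{Lions-88}, it is enough to establish the observability inequality
\begin{equation}
  \label{eq:observability}
  \norm{v}^2 \leq C \int_0^T \norm{\chiS \euler^{it\Delta} v}^2 \, \drm t
  \quad \text{for all } v \in L^2(\RR^d).
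\end{equation}
Indeed, \eqref{eq:observability} says that the bounded self-adjoint operator $\Lambda = \int_0^T \euler^{-it\Delta} \chiS \euler^{it\Delta} \, \drm t$ satisfies $\Lambda \geq C^{-1}$.
We may thus put $v = i \Lambda^{-1} (\euler^{-iT\Delta} u_T - u_0)$ and $f(t) = \chiS \euler^{it\Delta} v$.
Then~\eqref{eq:Duhamel} gives $u(T) = \euler^{iT\Delta}(u_0 - i \Lambda v) = u_T$, and the squared norm of $f$ is $\langle \Lambda v, v \rangle \leq C \norm{\Lambda v}^2 = C \norm{u_T - \euler^{iT\Delta} u_0}^2$.

\subsection{Wave packet decomposition}
\label{sec:packets}

\begin{definition}
For a bounded function $g \in L^2(\RR^d)$, the \emph{wave packet transform} of $v \in L^2(\RR^d)$ with window $g$ is the continuous function of $(x,\xi) \in \RR^d \times \RR^d$ given by
\begin{equation}
  \label{eq:transform}
  \begin{aligned}
  V_g v (x,\xi)
  &:= (2\pi)^{-d/2} \int g(x-y) \, v(y) \, \euler^{-i \xi \cdot y} \, \drm y \\
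  &\phantom{:}= (2\pi)^{-d/2} \int \hat g(\eta) \, \hat v(\xi + \eta) \, \euler^{i x \cdot \eta} \, \drm \eta .
  \end{aligned}
\end{equation}
\end{definition}

The two lines agree by Parseval's formula.
The first one is the Fourier transform of $g(x - \cdot) v$ at $\xi$.
Plancherel's and Tonelli's theorems therefore yield, for every measurable $A \subset \RR^d$,
\begin{equation}
  \label{eq:Plancherel}
  \int_A \int \abs{V_g v(x,\xi)}^2 \, \drm \xi \, \drm x
  =
  \int \Big( \int_A \abs{g(x-y)}^2 \, \drm x \Big) \abs{v(y)}^2 \, \drm y .
\end{equation}
For $A = \RR^d$ this equals $\norm{g}^2 \norm{v}^2$.
Given $r > 0$, we work with the two windows
\[
  \phi := \abs{B_r}^{-1/2} \one_{B_r}
  \qquad \text{and} \qquad
  \psi := \euler^{T \Delta} \phi = (4\pi T)^{-d/2} \euler^{-\abs{\cdot}^2/(4T)} * \phi .
\]
Note that $\psi$ is continuous and strictly positive, and that $\norm{\psi} \leq \norm{\phi} = 1$.

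\begin{lemma}
  \label{lem:ray}
  Let $v \in L^2(\RR^d)$ and $x, \xi \in \RR^d$.
  There is a bounded continuous function $F$ on $\{ \operatorname{Re} z \geq 0 \}$, holomorphic in the interior, such that
  \[
  F(T) = V_\psi v(x,\xi)
  \quad \text{and} \quad
  \abs{F(it)} = \abs{V_\phi (\euler^{it\Delta} v)(x + 2t\xi, \xi)}
  \quad \text{for all $t \in \RR$}.
  \]
\end{lemma}

\begin{proof}
Take
\[
  F(z) := (2\pi)^{-d/2} \int \euler^{-z \abs{\eta}^2} \hat \phi(\eta) \, \hat v(\xi + \eta) \, \euler^{i x \cdot \eta} \, \drm \eta .
\]
Since $\hat \phi \, \hat v(\xi + \cdot)$ is integrable, $F$ is bounded, continuous, and holomorphic in the interior.
The value $F(T)$ is read off from the second line of~\eqref{eq:transform}.
The same line and the identity $-\abs{\eta}^2 = \abs{\xi}^2 - \abs{\xi + \eta}^2 + 2 \xi \cdot \eta$ give
$F(it) = \euler^{it \abs{\xi}^2} V_\phi(\euler^{it\Delta} v)(x + 2t\xi, \xi)$.
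\end{proof}

\subsection{Lower bounds along rays}
\label{sec:rays}

The Poisson kernel of the right half-plane at the point $T$ defines the probability measure
\[
  \drm \omega(t) := \frac{T \, \drm t}{\pi (T^2 + t^2)}
\]
on $\RR$.
On $[0,T]$, its density lies between $\frac{1}{2\pi T}$ and $\frac{1}{\pi T}$.

\begin{lemma}
  \label{lem:Jensen}
  Let $F$ be bounded and continuous on $\{ \operatorname{Re} z \geq 0 \}$ and holomorphic in the interior.
  Let $N \geq 1$, and let $E \subset [0,T]$ be measurable with $\abs{E} \geq T/N$.
  Then, for all $\epsilon \in (0,1]$,
  \[
  \abs{F(T)}^2
  \leq
  \epsilon \int_\RR \abs{F(it)}^2 \, \drm \omega(t)
  +
  \frac{\epsilon^{1 - 2\pi N}}{\pi T} \int_E \abs{F(it)}^2 \, \drm t .
  \]
\end{lemma}

\begin{proof}
We may assume $F(T) \neq 0$.
Jensen's inequality states that a bounded holomorphic function $H$ on the unit disc and its boundary values satisfy $\log \abs{H(0)} \leq \frac{1}{2\pi} \int_0^{2\pi} \log \abs{H(\euler^{i\theta})} \, \drm \theta$, see~\cite[Theorem~17.17]{Rudin-87}.
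For $H(\zeta) = F \big( T \frac{1 + \zeta}{1 - \zeta} \big)$, the substitution $t = T \cot(\theta/2)$ turns it into
\[
  \log \abs{F(T)} \leq \int_\RR \log \abs{F(it)} \, \drm \omega(t).
\]
Let $w := \epsilon^{1 - 2\pi N}$ on $E$ and $w := \epsilon$ on $\RR \setminus E$.
Since $\omega(E) \geq \frac{1}{2\pi N}$, we have
$\int_\RR \log w \, \drm \omega = (1 - 2\pi N \omega(E)) \log \epsilon \geq 0$.
Hence, by concavity of the logarithm,
\[
  \log \abs{F(T)}^2
  \leq \int_\RR \log \big( w(t) \abs{F(it)}^2 \big) \, \drm \omega(t)
  \leq \log \int_\RR w(t) \abs{F(it)}^2 \, \drm \omega(t).
\]
Now exponentiate and use $\drm \omega \leq \frac{\drm t}{\pi T}$ on $E$.
\end{proof}

Summing over the rays gives the main estimate.
It involves no periodicity.

\begin{proposition}
  \label{prop:rays}
  Let $S' \subset \RR^d$ be a Borel set with $S' + B_r \subset S$, let $N \geq 1$, and put
  \[
  G := \Big\{ (x,\xi) \in \RR^d \times \RR^d \colon \int_0^T \one_{S'}(x + 2t\xi) \, \drm t \geq \frac{T}{N} \Big\}.
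  \]
  Then, for all $\epsilon \in (0,1]$ and $v \in L^2(\RR^d)$,
  \begin{equation}
  \label{eq:rays}
  \iint_G \abs{V_\psi v}^2 \, \drm x \, \drm \xi
  \leq
  \epsilon \norm{v}^2
  +
  \frac{\epsilon^{1 - 2\pi N}}{\pi T} \int_0^T \norm{\chiS \euler^{it\Delta} v}^2 \, \drm t .
  \end{equation}
\end{proposition}

\begin{proof}
Abbreviate $h_t := \abs{V_\phi(\euler^{it\Delta} v)}^2$.
For $(x,\xi) \in G$, Lemmas~\ref{lem:ray} and~\ref{lem:Jensen} with $E = \{ t \in [0,T] \colon x + 2t\xi \in S' \}$ show that $\abs{V_\psi v(x,\xi)}^2$ is at most
\[
  \epsilon \int_\RR h_t(x + 2t\xi, \xi) \, \drm \omega(t)
  +
  \frac{\epsilon^{1 - 2\pi N}}{\pi T} \int_0^T \one_{S'}(x + 2t\xi) \, h_t(x + 2t\xi, \xi) \, \drm t .
\]
We integrate this nonnegative expression over all $(x,\xi) \in \RR^d \times \RR^d$.
By Tonelli's theorem the $x$-integral can be done first, and this removes the shift by $2t\xi$.
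It remains to note that, by~\eqref{eq:Plancherel},
\[
  \int \! \int h_t \, \drm \xi \, \drm x = \norm{\euler^{it\Delta} v}^2 = \norm{v}^2
  \quad \text{and} \quad
  \int_{S'} \int h_t \, \drm \xi \, \drm x \leq \norm{\chiS \euler^{it\Delta} v}^2 .
\]
The last inequality holds because $\int_{S'} \phi(x-y)^2 \, \drm x$ is at most $1$ and vanishes unless $y \in S' + B_r \subset S$.
\end{proof}

For periodic sets, the pigeonhole principle shows that $G$ is large.

\begin{lemma}
  \label{lem:return}
  Let $\Gamma \subset \RR^d$ be a lattice of rank $d$ and let $r > 0$.
  There is $N \in \NN$, depending only on $\Gamma$ and $r$, such that
  \[
  \abs{ \{ t \in [0,T] \colon 2t\xi \in \Gamma + B_r \} } \geq \frac{T}{N}
  \quad \text{for all $\xi \in \RR^d$}.
  \]
\end{lemma}

\begin{proof}
Cover a fundamental cell of $\Gamma$ by compact sets $P_1, \dots, P_N$ of diameter less than $r$.
The compact sets $I_j := \{ t \in [0,T] \colon 2t\xi \in \Gamma + P_j \}$ cover $[0,T]$, so $\abs{I_j} \geq T/N$ for some $j$.
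Let $t_0 := \min I_j$.
For every $t \in I_j$ we have $t - t_0 \in [0,T]$ and $2(t - t_0)\xi \in \Gamma + B_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
After a translation, $\Gamma + B_{3r} \subset S$ for some $r > 0$.
We apply Proposition~\ref{prop:rays} with $S' = \Gamma + B_{2r}$ and with $N$ from Lemma~\ref{lem:return}.
By that lemma, $G$ contains $(\Gamma + B_r) \times \RR^d$.

Choose $D > 0$ such that every $y \in \RR^d$ is within distance $D$ of a lattice point.
Keeping only the ball around this lattice point, we find
\[
  1 \geq \int_{\Gamma + B_r} \psi(x-y)^2 \, \drm x
  \geq \abs{B_r} \min_{\abs{x} \leq D + r} \psi(x)^2
  =: 2 \epsilon > 0 .
\]
By~\eqref{eq:Plancherel}, the left-hand side of~\eqref{eq:rays} is therefore at least $2 \epsilon \norm{v}^2$.
Using~\eqref{eq:rays} with this $\epsilon$ and subtracting $\epsilon \norm{v}^2$, we arrive at~\eqref{eq:observability} with
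\[
  C = \frac{\epsilon^{-2\pi N}}{\pi T} . \qedhere
\]
\end{proof}

The formula for $\psi$ gives $2\epsilon \geq \abs{B_r}^2 (4\pi T)^{-d} \euler^{-(D + 2r)^2/(2T)}$.
Since $N$, $D$ and $r$ do not depend on $T$, this proves Remark~\ref{rem:cost} as well.

\section{Periodicity is not needed}
\label{sec:balls}

Without periodicity, the good starting points of rays depend on $\xi$.
They still form a thick set, which suffices thanks to Kovrijkine's quantitative form of the Logvinenko-Sereda theorem.

\begin{proposition}[\cite{Kovrijkine-00, Kovrijkine-01}]
  \label{prop:Kovrijkine}
  Let $L > 0$ and $\gamma \in (0,1]$.
  There is $c = c(d,L,\gamma) > 0$ with the following property.
  If $A \subset \RR^d$ is measurable and $\abs{A \cap Q} \geq \gamma L^d$ for all translates $Q$ of $[0,L]^d$, then
  \[
  \norm{g}^2 \leq \euler^{c(1 + \lambda)} \norm{\one_A g}^2
  \]
  for all $\lambda > 0$ and all $g \in L^2(\RR^d)$ such that $\hat g$ vanishes outside $B_\lambda$.
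\end{proposition}

We combine it with the decay of the heat semigroup at high frequencies, as is done for the heat equation in~\cite{EgidiV-18, WangWZZ-19}.

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
The set $S' := \{ x \in \RR^d \colon x + B_r \subset S \}$ is closed.
By assumption, $\abs{S' \cap Q} \geq \abs{B_r} =: 2 \gamma L^d$ for all translates $Q$ of $[0,L]^d$.
Let $G$ be as in Proposition~\ref{prop:rays} with $N = 1/\gamma$, and let $G_\xi := \{ x \colon (x,\xi) \in G \}$.
For all $\xi$ and $Q$, Tonelli's theorem gives
\[
  2 \gamma L^d
  \leq \int_Q \frac{1}{T} \int_0^T \one_{S'}(x + 2t\xi) \, \drm t \, \drm x
  \leq \abs{G_\xi \cap Q} + \gamma L^d .
\]
So Proposition~\ref{prop:Kovrijkine} applies to every $G_\xi$, with the same $c$.

Let $v \in L^2(\RR^d)$, $\lambda > 0$ and $M := \euler^{c(1+\lambda)}$.
For fixed $\xi$, split
\[
  g := V_\psi v(\cdot, \xi) = \euler^{T\Delta} \big( V_\phi v(\cdot,\xi) \big) \in L^2(\RR^d)
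\]
into its part $g_1$ with frequencies in $B_\lambda$ and the remainder $g_2$.
Then $\norm{g_1}^2 \leq M \norm{\one_{G_\xi} g_1}^2 \leq 2M \norm{\one_{G_\xi} g}^2 + 2M \norm{g_2}^2$ and $\norm{g_2} \leq \euler^{-T\lambda^2} \norm{V_\phi v(\cdot,\xi)}$, whence
\[
  \norm{g}^2 = \norm{g_1}^2 + \norm{g_2}^2
  \leq 2M \norm{\one_{G_\xi} g}^2 + 3M \euler^{-2T\lambda^2} \norm{V_\phi v(\cdot,\xi)}^2 .
\]
Integrating over $\xi$ and using~\eqref{eq:Plancherel}, we obtain
\[
  \norm{\psi}^2 \norm{v}^2
  \leq 2M \iint_G \abs{V_\psi v}^2 \, \drm x \, \drm \xi + 3M \euler^{-2T\lambda^2} \norm{v}^2 .
\]
Fix $\lambda$ so large that $3M \euler^{-2T\lambda^2} \leq \norm{\psi}^2/2$.
Then the left-hand side of~\eqref{eq:rays} is at least $2\epsilon \norm{v}^2$ for $\epsilon := \norm{\psi}^2/(8M) \in (0,1]$, and~\eqref{eq:observability} follows as before.
\end{proof}

\begin{remark}
  \label{rem:question}
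  Let $a \colon \RR^d \to [0,1]$ be uniformly continuous, with mean at least $\delta > 0$ on all cubes of some fixed size.
  Green and Kleinhenz~\cite[Question~1]{GreenK-26} ask whether~\eqref{eq:observability} then holds for some $T$, with $a$ in place of $\chiS$.
  Each of these cubes contains a point where $a \geq \delta$.
  By uniform continuity, $S := \{ a > \delta/2 \}$ therefore satisfies the assumption of Theorem~\ref{thm:balls} for slightly larger cubes.
  As $\chiS \leq 2a/\delta$, the inequality holds for every $T > 0$.
\end{remark}

\end{document}
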